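\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\bP{{\mathbf P}}
\def\bQ{{\mathbf Q}}
\def\bS{{\mathbf S}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cW{{\mathcal W}}
\def\size{\operatorname{size}}
\def\density{\operatorname{density}}
\def\mass{\operatorname{mass}}
\def\dist{\operatorname{dist}}

\title{Two-sided weighted bounds for variational Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $2<r<\infty$ we show that the $r$-variation of a Fourier series is comparable, in $L^p(w)$ for every $0<p<\infty$ and $w\in A_\infty$, to a maximal function formed from the $\ell^r$ norms of Fourier coefficients on intervals. As a consequence, the weak type variation norm Carleson theorem holds for a weight if and only if the weight satisfies a local Fourier restriction inequality. The same inequality determines the critical variation exponent for the strong type, and it admits weights far outside the Muckenhoupt range known before. The proof uses a good-$\lambda$ argument and phase plane analysis.
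\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an integrable function on $\mathbb T=\R/\Z$, regarded as a periodic function on the line, and put $e(t)=e^{2\pi it}$. For $2<r<\infty$ the $r$-variation of the Fourier series of $f$ is
$$V_rf(x):=\sup_{\ell,\ N_0<\dots<N_\ell}\Big(\sum_{j=1}^\ell\Big|\sum_{N_{j-1}\le n<N_j}\widehat f(n)e(nx)\Big|^r\Big)^{1/r}.$$
The series converges wherever $V_rf$ is finite. Oberlin, Seeger, Tao, Thiele and Wright \cite{OSTTW} proved that $V_r$ is bounded on $L^p$ for $r'<p<\infty$, which strengthens the theorem of Carleson \cite{Carleson} and Hunt \cite{Hunt}.

We ask for which weights this remains true. A weight is an a.e.\ positive function in $L^1(\mathbb T)$, and $A_p$, $A_\infty$ are the Muckenhoupt classes on $\mathbb T$. For an interval $I$, let
$$\langle f\rangle_{I,r}:=\Big(\sum_{n\in\Z}\Big|\frac1{|I|}\int_If(y)\,e(-ny/|I|)\,dy\Big|^r\Big)^{1/r}$$
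be the $\ell^r$ norm of the Fourier coefficients of $f$ on $I$. For $1<p<\infty$ we write $w\in\cF_{p,r}$ if
\begin{equation}\label{e.class}
\langle f\rangle_{I,r}\le C\Big(\frac1{w(I)}\int_I|f|^pw\Big)^{1/p}
\end{equation}
uniformly over integrable $f$ and intervals of length at most $1$. This is a Fourier restriction inequality, imposed at each location and scale separately. The term $n=0$ shows that $\cF_{p,r}\subset A_p$. The Hausdorff--Young inequality shows that $A_{p/r'}\subset\cF_{p,r}$ when $p\ge r'$.

\begin{theorem}\label{t.weights}
Let $1<p<\infty$ and let $w$ be a weight.

\textup{(i)} For $2<r<\infty$, the estimate $\|V_rf\|_{L^{p,\infty}(w)}\le C\|f\|_{L^p(w)}$ holds for all integrable $f$ if and only if $w\in\cF_{p,r}$.

\textup{(ii)} If $w\in A_p$, then $R(p,w):=\inf\{r>2:w\in\cF_{p,r}\}$ is finite. The estimate
$$\|V_rf\|_{L^p(w)}\le C\|f\|_{L^p(w)}$$
holds for every $r>R(p,w)$ and fails for $2<r<R(p,w)$.
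\end{theorem}

Theorem~\ref{t.weights} follows from our main result, which compares $V_r$ with the maximal function
$$M_rf(x):=\sup\{\langle f\rangle_{I,r}:\ I\text{ open},\ x\in I,\ |I|\le1\}.$$

\begin{theorem}\label{t.main}
Let $2<r<\infty$ and $f\in L^1(\mathbb T)$.

\textup{(i)} We have $M_rf\le C_rV_rf$ everywhere. Conversely, $V_rf$ is finite at almost every point at which $M_rf$ is finite.

\textup{(ii)} For $0<p<\infty$ and $w\in A_\infty$,
\begin{equation}\label{e.main}
C^{-1}\|M_rf\|_{L^p(w)}\le\|V_rf\|_{L^p(w)}\le C\|M_rf\|_{L^p(w)},
\end{equation}
with $C$ depending only on $p$, $r$, $w$. The same holds for $L^{p,\infty}(w)$.
\end{theorem}

Thus $V_r$ and $M_r$ are related as a martingale's square function and maximal function are in the Burkholder--Davis--Gundy inequalities. Part (i) is a necessary and sufficient condition, up to a null set, for the Fourier series of an integrable function to have finite $r$-variation on a given set.

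Here is the deduction of Theorem~\ref{t.weights}. If $V_r$ has weak type, apply it to the periodic extension of $f1_I$. The variation is at least $c\langle f\rangle_{I,r}$ on $I$, and \eqref{e.class} follows. Conversely, \eqref{e.class} gives $w\in A_\infty$ and $M_rf\le C(M_w|f|^p)^{1/p}$, where $M_w$ is the uncentered maximal operator for the measure $w\,dx$. Since $M_w$ has weak type $(1,1)$, this proves (i), and with it the negative half of (ii).

If $w\in A_p$, then $w\in A_q$ for some $1<q<p$, so $R(p,w)$ is finite. Let $r>R(p,w)$ and choose $s<r$ with $w\in\cF_{p,s}$. With respect to the measure $w\,dx/w(I)$ on $I$, the map from $f$ to its Fourier coefficients on $I$ is bounded from $L^p$ to $\ell^s$ and from $L^q$ to $\ell^\infty$, uniformly in $I$. By the Riesz--Thorin theorem, $w\in\cF_{p_0,r}$ for some $p_0<p$. Hence $M_rf\le C(M_w|f|^{p_0})^{1/p_0}$, so $M_r$ is bounded on $L^p(w)$, and \eqref{e.main} finishes the proof.

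Theorem~\ref{t.weights} also holds for the variation $V_r^{\rm sym}$ of the symmetric partial sums. Indeed $V_r^{\rm sym}f\le2V_rf$, and $V_rf\le\liminf_{m\to\infty}V_r^{\rm sym}(e(m\cdot)f)$ by the Riemann--Lebesgue lemma.

For $r=\infty$, Hunt and Young \cite{HY} proved boundedness for all $A_p$ weights. Do and Lacey treated finite $r$, first for Walsh series \cite{DL1} and then for Fourier series \cite{DL2}. They assumed $w\in A_q$, $r>2q$ and $1/r<1/q-1/p$, and they observed that the threshold for $r$ has to depend on the weight. Di Plinio, Do and Uraltsev \cite{DDU}, working on the line, used sparse domination to enlarge the range to $r>2$, $p>r'$, $w\in A_{p/r'}$. To our knowledge this was the best known sufficient condition. It is sharp for power weights: if $w=|x|^{q-1}$ near $0$, then testing \eqref{e.class} on $1_{[0,\delta]}$ forces $q\le p/r'$. For general weights it is far from necessary.

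\begin{theorem}\label{t.example}
Let $2\le p<\infty$ and $1<q<p$. There is a weight $w\in A_p\setminus A_q$ such that $V_r$ is bounded on $L^p(w)$ for every $r>2$.
\end{theorem}

The proof of Theorem~\ref{t.main} rests on a good-$\lambda$ inequality in the manner of Burkholder and Gundy \cite{BG}. As noted in \cite{DL1}, the good-$\lambda$ argument of Hunt and Young does not adapt directly to the variation. We use $M_r$ as the controlling function, and expand $f$ in Fourier series on the Whitney intervals of the set where $M_rf$ is large. The $\ell^r$ bound on the resulting coefficients gives no control of any Lebesgue norm of $f$, so we interpolate on the coefficients themselves (Proposition~\ref{p.synthesis}).

Local expansions of this kind were used by Di Plinio and Fragkos \cite{DF}, following the multi-frequency Calder\'on--Zygmund decomposition of Nazarov, Oberlin and Thiele \cite{NOT}; there the stopping intervals come from Lebesgue averages. The selection lemmas and the tree estimate below are versions of those of Lacey and Thiele \cite{LT} and of \cite{OSTTW}. We prove them in the form we need.

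The range of $r$ in Theorem~\ref{t.main} cannot be enlarged. For $p>2$ the operator $M_2$ is bounded on $L^p$ and $V_2$ is not \cite{OSTTW}. At $r=\infty$ the comparison fails by Kolmogorov's example, since $M_\infty$ is dominated by the Hardy--Littlewood maximal function. We do not advance the endpoint theory for $r=\infty$, for which see \cite{DF,OpenAI}. At the single exponent $r=R(p,w)>2$, Theorem~\ref{t.main} reduces the strong type bound to that for $M_r$, but we do not have a criterion involving one interval at a time.

\section{Fourier coefficients on intervals}

We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on the exponents and on fixed bump functions. An interval $I$ has center $c(I)$, and $tI$ is its concentric dilate. Fix a smooth real function $\phi$ supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$, and put $\phi_I(y)=\phi((y-c(I))/|I|)$.

For $F\in L^1(\R)$ let $\widehat F(\xi)=\int F(y)e(-\xi y)\,dy$. Define $V_rF$ as above, with real $N_j$ and with $\int_{N_{j-1}}^{N_j}\widehat F(\xi)e(x\xi)\,d\xi$ as the inner sum. We use the following case of the theorem of \cite{OSTTW}:
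\begin{equation}\label{e.OSTTW}
\|V_sF\|_{L^s(\R)}\lesssim\|F\|_{L^s(\R)},\qquad 2<s<\infty.
\end{equation}
We also use two classical facts. For $F\in L^1(\R)$, $1<r<\infty$ and any interval $I$,
\begin{equation}\label{e.classical}
\langle F\rangle_{I,r}\sim|I|^{-1/r'}\|\widehat{F1_I}\|_{L^r(\R)},\qquad
\|\widehat{F1_I}\|_{L^r(\R)}\lesssim\|\widehat F\|_{L^r(\R)}.
\end{equation}
The first is the Plancherel--P\'olya sampling theorem \cite{PP}, and the second is M.~Riesz's theorem on the Hilbert transform.

If $f$ is periodic and $|I|$ is an integer, then $\langle f\rangle_{I,r}=\|\widehat f\|_{\ell^r}$. Together with \eqref{e.classical} this gives
\begin{equation}\label{e.long}
\|\widehat f\|_{\ell^r}\le M_rf(x),\qquad \langle f\rangle_{I,r}\lesssim M_rf(x)
\end{equation}
for open intervals $I\ni x$ of any length.

For periodic $f$, define $S_x:\R\to\mathbb C$, up to a constant, by
$$S_x(b)-S_x(a)=\sum_{a\le n<b}\widehat f(n)e(nx),\qquad a<b.$$
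Then $V_rf(x)$ is the $r$-variation of $S_x$. Put $D_{x,\eta}(\xi)=S_x(\xi)-S_x(\xi-\eta)$. We will use the identity $\widehat{f\phi_I}(\xi)=\sum_n\widehat f(n)\widehat{\phi_I}(\xi-n)$.

\begin{lemma}\label{l.lower}
We have $M_rf(x)\lesssim V_rf(x)$ for every $x$.
\end{lemma}

\begin{proof}
Let $x\in I$ and $\kappa(\eta)=\widehat{\phi_I}(\eta)e(x\eta)$, so that $|\kappa'(\eta)|\lesssim|I|^2(1+|I||\eta|)^{-10}$. Since $\int\kappa'=0$, we have $\kappa(\xi-n)=\int\kappa'(\eta)(1_{n<\xi-\eta}-1_{n<\xi})\,d\eta$. Therefore
$$e(x\xi)\widehat{f\phi_I}(\xi)=\sum_n\widehat f(n)e(nx)\kappa(\xi-n)=-\int\kappa'(\eta)D_{x,\eta}(\xi)\,d\eta.$$
Splitting the line into progressions of step $|\eta|$ gives $\|D_{x,\eta}\|_r^r\le|\eta|\,V_rf(x)^r$. By Minkowski's inequality, $\|\widehat{f\phi_I}\|_r\lesssim|I|^{1/r'}V_rf(x)$. Now apply \eqref{e.classical} to $f\phi_I$, which equals $f$ on $I$.
\end{proof}

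This proof uses only equally spaced points $N_j\in\R$. So Theorem~\ref{t.main} also shows that such partitions suffice to determine the size of $V_rf$.

\begin{lemma}\label{l.localize}
If $x,x'\in\overline I$, then
$$V_rf(x)\le V_r(f\phi_I)(x)+CV_rf(x').$$
If $|I|=1$, then $V_rf(x')$ may be replaced by $\|\widehat f\|_{\ell^r}$.
\end{lemma}

\begin{proof}
Let $\upsilon_m(x)$ be the $r$-variation of $S_x$ on $\Lambda_m=[m/|I|,(m+1)/|I|]$, and let $W(x)=(\sum_m\upsilon_m(x)^r)^{1/r}$. Then $W(x')\le V_rf(x')$, and $W=\|\widehat f\|_{\ell^r}$ when $|I|=1$.

Put $u(t)=e((x-x')t)$. For $a<b$ in $\Lambda_m$,
\begin{align*}
S_x(b)-S_x(a)&=u(m/|I|)\,[S_{x'}(b)-S_{x'}(a)]\\
&\quad+\int_{\Lambda_m}u'(t)\,[S_{x'}(\max(b,t))-S_{x'}(\max(a,t))]\,dt.
\end{align*}
Hence $\upsilon_m(x)\le(1+2\pi)\upsilon_m(x')$, and $W(x)\lesssim W(x')$.

Next, $\int\widehat{\phi_I}(\eta)e(x\eta)\,d\eta=\phi_I(x)=1$. It follows that
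$$S_x(b)-S_x(a)-\int_a^b\widehat{f\phi_I}(\xi)e(x\xi)\,d\xi=\int\widehat{\phi_I}(\eta)e(x\eta)\,[D_{x,\eta}(b)-D_{x,\eta}(a)]\,d\eta.$$
So it suffices to show that $D_{x,\eta}$ has $r$-variation at most $C(1+|I||\eta|)W(x)$.

Both the supremum and the $r$-variation of $D_{x,\eta}$ on $\Lambda_m$ are at most $2\sum_{|m'-m|\le1+|I||\eta|}\upsilon_{m'}(x)$. Given a partition, bound the increments that lie within one $\Lambda_m$ by the variation there. Bound each other increment by the suprema at its two ends; each $m$ is used at most twice in this way. Summing in $\ell^r$ proves the claim.
\end{proof}

\section{A good-\texorpdfstring{$\lambda$}{lambda} inequality}

Let $K\subset\R$ be nonempty and compact. Let $\cW$ be the family of maximal dyadic intervals $J$ with $\dist(J,K)\ge4|J|$. These intervals partition $\R\setminus K$ and satisfy $\dist(J,K)\le9|J|$, and their doubles $2J$ have bounded overlap. For a finitely supported sequence $c=(c_{J,n})_{J\in\cW,\,n\in\Z}$ put
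\begin{equation}\label{e.Fc}
F_c=\sum_JF_J,\qquad F_J(y)=\phi_J(y)\sum_nc_{J,n}\,e\Big(\frac{ny}{2|J|}\Big).
\end{equation}
The main step of the paper is the following estimate.

\begin{proposition}\label{p.synthesis}
For $2<r<\infty$, uniformly in $K$ and $c$,
$$\int_K(V_rF_c)^r\,dx\lesssim\sum_{J,n}|J|\,|c_{J,n}|^r.$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t.main} using Proposition~\ref{p.synthesis}]
The lower bounds are Lemma~\ref{l.lower}. We first show that for every interval $I$ and all $\gamma,\lambda>0$,
\begin{equation}\label{e.local}
|\{x\in I:V_r(f\phi_I)(x)>\lambda,\ M_rf(x)\le\gamma\lambda\}|\lesssim\gamma^r|I|.
\end{equation}
Normalize so that $\gamma\lambda=1$. The set $K=\{x\in\overline I:M_rf(x)\le1\}$ is compact, and we may assume it is nonempty. Write
$$f\phi_I=f1_K+\sum_{J\in\cW}b_J,\qquad b_J=f\phi_I1_J.$$
By Lebesgue's differentiation theorem, $|f|\le1$ a.e.\ on $K$. Hence $\|V_r(f1_K)\|_r^r\lesssim|I|$ by \eqref{e.OSTTW}.

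If $b_J\ne0$, then $J\subset3I$. The interior of $20J$ meets $K$, so $\langle f\rangle_{20J,r}\lesssim1$ by \eqref{e.long}. Since $\|\widehat{\phi_I}\|_1\lesssim1$, \eqref{e.classical} gives
$$\|\widehat{b_J}\|_r\lesssim\|\widehat{f1_J}\|_r\lesssim\|\widehat{f1_{20J}}\|_r\lesssim|J|^{1/r'}.$$
Thus the Fourier coefficients $c_{J,n}$ of $b_J$ on $2J$ satisfy $\sum_n|c_{J,n}|^r\lesssim1$.

As $b_J=\phi_Jb_J$, the series $\phi_J\sum_nc_{J,n}e(ny/2|J|)$ converges to $b_J$ when tested against any smooth function. Also $\sum_Jb_J$ converges in $L^1$. The kernel of a partial Fourier integral is smooth and bounded, so Proposition~\ref{p.synthesis} and Fatou's lemma give
$$\int_K\Big[V_r\Big(\sum_Jb_J\Big)\Big]^rdx\lesssim\sum_{J\subset3I}|J|\lesssim|I|.$$
Chebyshev's inequality now yields \eqref{e.local}.

Next we claim that there is $B=B(r)>1$ such that, for $0<\gamma\le1$,
\begin{equation}\label{e.goodlambda}
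w(\{V_rf>B\lambda,\ M_rf\le\gamma\lambda\})\le C\gamma^\epsilon\,w(\{V_rf>\lambda\}),
\end{equation}
where $C,\epsilon>0$ depend on $r$ and $w$. The set $\{V_rf>\lambda\}$ is open. Suppose it is not all of $\mathbb T$, and let $I$ be one of its components. Lemma~\ref{l.localize}, with $x'$ an endpoint of $I$, gives
$$V_rf\le V_r(f\phi_I)+(B-1)\lambda\quad\text{on }I.$$
If the set is all of $\mathbb T$, take $I=[0,1]$. By Lemma~\ref{l.localize} and \eqref{e.long}, the same bound holds wherever $M_rf\le\lambda$. In both cases apply \eqref{e.local} and the $A_\infty$ property $w(E)\le C(|E|/|I|)^{\epsilon'}w(I)$ for $E\subset I$. Summing over $I$ gives \eqref{e.goodlambda}.

Choose $\gamma$ with $C\gamma^\epsilon\le B^{-p}/2$. Multiply
$$w(\{V_rf>B\lambda\})\le w(\{M_rf>\gamma\lambda\})+\tfrac12B^{-p}\,w(\{V_rf>\lambda\})$$
by $\lambda^{p-1}$ and integrate over $0<\lambda<\Lambda$. The last term is finite because $w(\mathbb T)<\infty$, so it can be absorbed. Letting $\Lambda\to\infty$ proves \eqref{e.main}. For $L^{p,\infty}(w)$, multiply by $\lambda^p$ and take the supremum instead.

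Finally, take $w=1$ and $\gamma=t/\lambda$ in \eqref{e.goodlambda}, and let $\lambda\to\infty$. This shows that $\{V_rf=\infty,\ M_rf\le t\}$ is a null set for each $t$.
\end{proof}

\section{Discretization}

It remains to prove Proposition~\ref{p.synthesis}. By continuity and monotone convergence we may restrict the points $N_j$ to a finite set. We then choose a partition $N_0(x)<\dots<N_{\ell(x)}(x)$ measurably in $x$. Let
$$Z=\{z=(x,j):x\in K,\ 1\le j\le\ell(x)\},$$
with the product $dz$ of Lebesgue measure and counting measure. We must bound, uniformly in the choice of partitions, the linear map
$$Lc(z)=\int_{N_{j-1}(x)}^{N_j(x)}\widehat{F_c}(\eta)e(x\eta)\,d\eta$$
from $\ell^r(\nu)$ to $L^r(Z)$, where $\nu$ gives mass $|J|$ to the point $(J,n)$.

The definition of $L$ does not involve $r$. By the Marcinkiewicz theorem in its restricted form \cite{SW}, it is enough to prove
$$\|Lc\|_{L^s(Z)}\lesssim\nu(E)^{1/s}\qquad\text{whenever }|c|\le1_E,$$
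for every $2<s<\infty$. The bounded overlap of the intervals $2J$ gives $\|F_c\|_2^2\lesssim\sum|J||c_{J,n}|^2\le\nu(E)$. So it suffices to show that
\begin{equation}\label{e.restricted}
\|Lc\|_{L^s(Z)}\lesssim\|F_c\|_2^{2/s}\qquad\text{whenever }\sup|c_{J,n}|\le1.
\end{equation}

Let $\theta$ be a smooth real function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $\psi(t)=\theta(t)-\theta(2t)$ is supported in $[\frac12,2]$.

Suppose that $a:Z\to\R$ and $k_0:Z\to\Z$ are measurable, take finitely many values, and satisfy the following for each $x$:
\begin{equation}\label{e.disjoint}
\text{the intervals }[a(z),\,a(z)+8\cdot2^{-k_0(z)}),\ z=(x,j),\text{ are disjoint.}
\end{equation}
Given an integer $k_+\ge\max k_0$, a \emph{model operator} is
$$\cC F(z)=\sum_{k=k_0(z)}^{k_+}u_k(z),\qquad u_k(z)=\int\widehat F(\eta)\,\psi_{z,k}\big(2^k(\eta-a(z))\big)e(x\eta)\,d\eta.$$
We allow two kinds. In the first, $\psi_{z,k}=\psi$ for all $z$ and $k$. In the second, $\psi_{z,k}=0$ for $k>k_0(z)$, and the functions $\psi_{z,k_0(z)}$ are supported in $[\frac12,2]$ and uniformly bounded in $C^{10}$.

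\begin{proposition}\label{p.model}
Let $2<s<\infty$ and $F=F_c$ with $\sup|c_{J,n}|\le1$. Every model operator satisfies
$$\|\cC F\|_{L^s(Z)}\lesssim\|F\|_2^{2/s},$$
uniformly in $K$, $Z$, $a$, $k_0$ and $k_+$.
\end{proposition}

To derive \eqref{e.restricted}, let $(a,b)=(N_{j-1}(x),N_j(x))$ and choose $k_0$ with $8\le2^{k_0}(b-a)<16$. Then
$$1_{(a,b)}(\eta)=\sum_{k\ge k_0}\psi(2^k(\eta-a))+\sum_{k\ge k_0}\psi(2^k(b-\eta))+\mu(\eta),$$
where $\mu$ is smooth at scale $2^{-k_0}$ and supported in $[a+2^{-k_0},b-2^{-k_0}]$.

The first sum gives a model operator of the first kind in the limit $k_+\to\infty$. So does the second after complex conjugation, and $\overline{F_c}$ is again of the form \eqref{e.Fc}. A smooth partition of unity splits $\mu$ into boundedly many pieces, each supported in an interval $a'+2^{-k_0-4}[\frac12,2]$. For a nonzero piece, $[a',a'+8\cdot2^{-k_0-4})\subset[a,b)$. Hence $\mu$ gives boundedly many model operators of the second kind, on subsets of $Z$. This proves \eqref{e.restricted}.

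From now on we fix $s$, $F$ and $\cC$ as in Proposition~\ref{p.model}, and a function $g$ of norm $1$ in $L^{s'}(Z)$.

\section{Decomposition of \texorpdfstring{$\bP$}{P}}

A \emph{tile} is a product $P=I_P\times\omega_P$ of half-open dyadic intervals with $|I_P||\omega_P|=1/32$. We write $P\le P'$ if $I_P\subset I_{P'}$ and $\omega_{P'}\subset\omega_P$. Two tiles that intersect are comparable.

Let $P_k(z)$ be the tile with $|I_P|=2^k$ that contains $(x,a(z))$. By \eqref{e.disjoint}, for given $P$ and $x$,
\begin{equation}\label{e.unique}
\text{at most one }j\text{ has }P=P_k(x,j)\text{ with }k\ge k_0(x,j).
\end{equation}
Put $k_-=\min k_0$. Let $\bP$ be the finite set of tiles with
$$I_P\cap K\ne\emptyset,\qquad2^{k_-}\le|I_P|\le2^{k_+},\qquad\omega_P\subset[-A,A),$$
where $A$ is a power of $2$ larger than $\max|a|+2^{-k_-}$.

For $\xi\in\R$, let $d(P,\xi)$ be the integer $d$ such that $\xi\in\omega_P-d|\omega_P|$. Thus $d>0$ when $\omega_P$ lies to the right of $\xi$. If $P\le P'$, then $d(P,\xi)$ lies between $0$ and $d(P',\xi)$.

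\begin{definition}[Tent]
A \emph{top} is a pair $(I,\xi)$, where $I$ is dyadic, $|I|\le2^{k_+}$ and $\xi\in\R$. Its \emph{tent} is the set of $P\in\bP$ with $I_P\subset I$ and $|d(P,\xi)|\le128$. The \emph{lacunary part} of the tent consists of its tiles with $d(P,\xi)\ge-1$.
\end{definition}

If a tent contains $P'$, then it contains every $P\le P'$ in $\bP$.

Let $\chi_I(y)=(1+|y-c(I)|/|I|)^{-10}$ and $\Delta_P=c(\omega_P)+|I_P|^{-1}[\frac14,3]$. A \emph{packet} for $P$ is a function $\varphi$ with $|\varphi|\le|I_P|^{-1}\chi_{I_P}$ and with $\widehat\varphi$ supported in $\Delta_P$. Put
$$\alpha(P)=\sup\{|\langle F,\varphi\rangle|:\varphi\text{ is a packet for }P\}.$$
Suppose that $t\mapsto\mu(c(\omega_P)+t/|I_P|)$ is supported in $[\frac14,3]$ and has $C^{10}$ norm at most $1$. Then the Fourier multiplier $\mu(D)$ satisfies
\begin{equation}\label{e.packet}
|\mu(D)F(y)|\lesssim\alpha(P)/\chi_{I_P}(y),\qquad y\in\R.
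\end{equation}
In particular $|u_k(z)|\lesssim\alpha(P_k(z))$. If $P$ is in the lacunary part of the tent of $(I,\xi)$, then
\begin{equation}\label{e.lacunary}
\Delta_P\subset\xi+|I_P|^{-1}[\tfrac18,8].
\end{equation}

\begin{definition}[Size]
For $\bQ\subset\bP$, $\size(\bQ)$ is the least $\sigma$ such that, for every top $(I,\xi)$,
$$\sum_P|I_P|\,\alpha(P)^2\le\sigma^2|I|.$$
The sum is over the $P\in\bQ$ in the lacunary part of the tent of $(I,\xi)$.
\end{definition}

In particular $\alpha(P)\le\size(\bQ)$ for $P\in\bQ$.

\begin{definition}[Density]
Let
$$\mass(P)=\frac1{|I_P|}\int_{\{z:\,(x,a(z))\in P\}}|g|^{s'}dz.$$
For $\bQ\subset\bP$, $\density(\bQ)$ is the supremum of $\mass(P')$ over the $P'\in\bP$ such that $I_{P'}\supset I_P$ and $\omega_{P'}\subset257\omega_P$ for some $P\in\bQ$.
\end{definition}

\subsection{Size bounds}
The special form of $F$ is used only in the next lemma. No bound on $\|F\|_\infty$ is available here.

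\begin{lemma}\label{l.sizebound}
We have $\size(\bP)\lesssim1$.
\end{lemma}

\begin{proof}
Fix a top $(I_0,\xi)$. Its lacunary part has at most $130$ tiles over each dyadic interval. So it suffices to prove
$$\sum_I|I|\,|\langle F,\varphi_I\rangle|^2\lesssim|I_0|,$$
where $I$ ranges over some dyadic subintervals of $I_0$ that meet $K$, and $\varphi_I$ is a packet for a lacunary tile over $I$. Write $\varphi_I(y)=e(\xi y)\rho_I(y)$. By \eqref{e.lacunary}, $\rho_I$ has spectrum in $|I|^{-1}[\frac18,8]$. Thus $\int\rho_I=0$, and $|\rho_I^{(l)}|\lesssim|I|^{-1-l}\chi_I$ for $l\le2$.

Let $\beta_J(y)=F_J(y)e(-\xi y)$. For smooth $\rho$, we integrate by parts twice in each term of \eqref{e.Fc}. Since $|c_{J,n}|\le1$ and $\sum_n(1+|n-2|J|\xi|)^{-2}\lesssim1$, this gives
\begin{equation}\label{e.test}
|\langle\beta_J,\rho\rangle|\lesssim|J|\max_{l\le2}|J|^l\sup_{2J}|\rho^{(l)}|.
\end{equation}
In particular the numbers $h_J=|J|^{-1}\int\beta_J$ are uniformly bounded, and so is the function $h=\sum_Jh_J1_J$. The usual Carleson measure estimate for bounded functions gives
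$$\sum_{I\subset I_0}|I|\,|\langle h,\rho_I\rangle|^2\lesssim|I_0|.$$
It remains to treat $\varepsilon_I=\sum_J|\langle\beta_J-h_J1_J,\rho_I\rangle|$. We claim that
\begin{equation}\label{e.tail}
|\langle\beta_J-h_J1_J,\rho_I\rangle|\lesssim\min\Big(\frac{|J|}{|I|},\frac{|I|}{|J|}\Big)\frac1{|I|}\int_J\chi_I^{1/2}.
\end{equation}

Suppose $|J|\le|I|$. Since $\beta_J-h_J1_J$ has integral zero, we may subtract $\rho_I(c(J))$ from $\rho_I$. Then \eqref{e.test} gives \eqref{e.tail}.

Suppose $|J|>|I|$. Then $\dist(2J,I)\ge2|J|$, because $I$ meets $K$. So $\chi_I$ is essentially constant on $2J$, and $\chi_I^{1/2}\le(|I|/|J|)^5$ there. By \eqref{e.test}, the left side of \eqref{e.tail} is at most $C(|J|/|I|)^2|I|^{-1}\int_J\chi_I$, and \eqref{e.tail} follows again.

The intervals $J$ are disjoint, so \eqref{e.tail} gives $\varepsilon_I\lesssim1$. At each scale, the sum of $\chi_I^{1/2}(y)$ over $I\subset I_0$ is at most $C(1+\dist(y,I_0)/|I_0|)^{-4}$. For each $J$, the minimum in \eqref{e.tail} has bounded sum over the scales of $I$. Therefore
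$$\sum_I|I|\varepsilon_I^2\lesssim\sum_I|I|\varepsilon_I\lesssim\sum_J\int_J\Big(1+\frac{\dist(y,I_0)}{|I_0|}\Big)^{-4}dy\lesssim|I_0|.\qedhere$$
\end{proof}

\subsection{Tree selection by size}

\begin{lemma}\label{l.size}
Suppose $\size(\bQ)\le\sigma$. There are finitely many tops $(I_T,\xi_T)$ with
$$\sum_T|I_T|\lesssim\sigma^{-2}\|F\|_2^2$$
such that removing their tents from $\bQ$ leaves a set of size at most $\sigma/2$.
\end{lemma}

\begin{proof}
In the definition of size we may take $\xi\in2^{-k_+-5}\Z$, and then only finitely many tops have nonempty tents. Consider the tops $(I,\xi)$ for which the remaining lacunary tiles satisfy $\sum|I_P|\alpha(P)^2>\sigma^2|I|/4$. Choose one with $\xi$ largest and call it $(I_T,\xi_T)$. Let $T$ be the set of its remaining lacunary tiles, remove its whole tent, and repeat until no such top is left. The selected frequencies do not increase.

Let $\bS$ be the union of the sets $T$, and let $\Sigma=\sum_{P\in\bS}|I_P|\alpha(P)^2$. Then $\sigma^2\sum_T|I_T|\le4\Sigma$, so we need $\Sigma\lesssim\|F\|_2^2$.

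We first record a separation property. If $P\in T$ and $P'\in T'$ satisfy
$$|I_{P'}|\le2^{-10}|I_P|,\qquad\dist(\Delta_P,\Delta_{P'})\le8/|I_P|,$$
then $I_{P'}\cap I_T=\emptyset$. Indeed, by \eqref{e.lacunary} some $\eta\in\Delta_{P'}$ has $|\eta-\xi_T|\le16/|I_P|\le2^{-6}/|I_{P'}|$. Since $\eta\ge\xi_{T'}+1/(8|I_{P'}|)$, we have $\xi_T>\xi_{T'}$, so $T$ was selected before $T'$. Moreover $|\xi_T-c(\omega_{P'})|<4/|I_{P'}|$, so $|d(P',\xi_T)|\le128$. If $I_{P'}$ were contained in $I_T$, then $P'$ would have been removed with the tent of $T$. This proves the property.

Choose packets with $\langle F,\varphi_P\rangle\ge\alpha(P)/2$, and set $H=\sum_{P\in\bS}|I_P|\alpha(P)\varphi_P$. Then $\Sigma\le2\|F\|_2\|H\|_2$, so it suffices to show $\|H\|_2^2\lesssim\Sigma$. For $|I_{P'}|\le|I_P|$ we have
$$|I_P||I_{P'}|\,|\langle\varphi_P,\varphi_{P'}\rangle|\lesssim\int_{I_{P'}}\chi_{I_P},$$
and the inner product vanishes unless $\Delta_P$ meets $\Delta_{P'}$. By Schur's test, the pairs whose scales differ by a factor less than $2^{10}$ contribute $O(\Sigma)$ to $\|H\|_2^2$.

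Now fix $P\in T$, and consider the $P'\in\bS$ with $|I_{P'}|\le2^{-10}|I_P|$ and $\Delta_{P'}\cap\Delta_P\ne\emptyset$. Their spatial intervals lie outside $I_T$, by the separation property. That property also applies to any two of these tiles whose scales differ by a factor $2^{10}$ or more, and shows that their spatial intervals are disjoint. Only boundedly many of them lie over a given interval. Hence the intervals $I_{P'}$ have bounded overlap.

Since $\alpha\le\sigma$ on $\bQ$, the remaining pairs contribute at most a constant times
$$\sigma^2\sum_T\sum_{P\in T}\int_{\R\setminus I_T}\chi_{I_P}\lesssim\sigma^2\sum_T|I_T|\lesssim\Sigma.\qedhere$$
\end{proof}

\subsection{Tree selection by density}

\begin{lemma}\label{l.density}
For $\delta>0$ there are finitely many tops with $\sum_T|I_T|\le1/\delta$ such that removing their tents from $\bP$ leaves a set of density at most $\delta$.
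\end{lemma}

\begin{proof}
Take the maximal tiles $P''$ among those in $\bP$ of mass greater than $\delta$. They are disjoint, so $\delta\sum|I_{P''}|\le\int|g|^{s'}=1$. Use the tops $(I_{P''},c(\omega_{P''}))$.

Suppose that $\mass(P')>\delta$, $I_{P'}\supset I_P$ and $\omega_{P'}\subset257\omega_P$. Choose a maximal $P''\ge P'$. Then $I_P\subset I_{P''}$ and $c(\omega_{P''})\in257\omega_P$, so $P$ has been removed.
\end{proof}

\section{The tree estimate}

For $T\subset\bP$ put
$$\cK(z)=\{k\ge k_0(z):P_k(z)\in T\},\qquad\cC_TF(z)=\sum_{k\in\cK(z)}u_k(z).$$

\begin{lemma}\label{l.tree}
Let $\bQ$ be the complement in $\bP$ of a union of tents. Let $T$ be the intersection of $\bQ$ with the tent of $(I_T,\xi_T)$. Then
$$\int_Z|g\,\cC_TF|\,dz\lesssim|I_T|\size(\bQ)\density(\bQ)^{1/s'}.$$
\end{lemma}

\begin{proof}
Write $\sigma=\size(\bQ)$, $\delta=\density(\bQ)$ and $d(P)=d(P,\xi_T)$. By H\"older's inequality it suffices to prove
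\begin{gather}
\int_{\{z:\,\cK(z)\ne\emptyset\}}|g|^{s'}dz\lesssim\delta|I_T|,\label{e.treemass}\\
\|\cC_TF\|_{L^s(Z)}\lesssim\sigma|I_T|^{1/s}.\label{e.treenorm}
\end{gather}

\smallskip\noindent\underline{Step 1: proof of \eqref{e.treemass}.}
We treat the set $T'=\{P\in T:d(P)\ge0\}$, assumed nonempty. The tiles with $d(P)\le0$ are handled in the same way. Partition $I_T$ into the maximal dyadic intervals $Q$ that contain no $I_P$ with $P\in T'$. The parent $\widehat Q$ of such a $Q$ contains $I_{P_*}$ for some $P_*\in T'$.

Suppose that $x\in Q$ and $P_k(z)\in T'$. Then the spatial interval of $P_k(z)$ contains $\widehat Q$. Let $P'$ and $P''$ be the tiles over $\widehat Q$ and over $I_{P_*}$ whose frequency intervals contain $a(z)$. Then $P''\le P'\le P_k(z)$, so $d(P')$ and $d(P'')$ lie in $[0,128]$. So does $d(P_*)$. Hence $\omega_{P'}\subset\omega_{P''}\subset257\omega_{P_*}$, and $\mass(P')\le\delta$.

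There are at most $129$ possible tiles $P'$ for each $Q$. Thus the points $z$ with $x\in Q$ contribute at most $258\,\delta|Q|$. Summing over $Q$ proves \eqref{e.treemass}.

\smallskip\noindent\underline{Step 2: reduction to the frequency $\xi_T$.}
A tent that contains $P_k(z)$ also contains $P_{k-1}(z)$, provided $k>k_-$. Therefore $\cK(z)$ is an interval of integers. Let $d_k=d(P_k(z))$. Then $|d_k|$ is nondecreasing in $k$, and $|d_{k+1}|-1\ge2(|d_k|-1)$. Hence at most seven $k\in\cK(z)$ have $|d_k|\ge2$, and
$$\cK^0(z)=\{k\in\cK(z):|d_k|\le1\}$$
is an interval.

If $k\in\cK(z)$ and $d_k\le-2$, then $0<\xi_T-a(z)<8\cdot2^{-k_0(z)}$. By \eqref{e.disjoint}, this happens for at most one $j$ for each $x\in I_T$. Each such term is $O(\sigma)$, so these terms satisfy \eqref{e.treenorm}.

Let $\alpha^*(z)$ be the maximum of $\alpha(P_k(z))$ over the $k\in\cK(z)$ with $d_k\ge-1$, and $0$ if there are none. By \eqref{e.unique},
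$$\int_Z(\alpha^*)^s\,dz\le\sum_{P\in T:\ d(P)\ge-1}|I_P|\,\alpha(P)^s\le\sigma^s|I_T|.$$
So we may discard terms of total size $O(\alpha^*(z))$. This disposes of the terms with $d_k\ge2$, and it completes the proof for model operators of the second kind.

For the first kind, let $\mathcal L(z)$ be $\cK^0(z)$ with its least element removed; that element also contributes $O(\alpha^*(z))$. Put $H_k=\psi(2^k(D-\xi_T))F$. For $k\in\cK^0(z)$ we have $2^k|a(z)-\xi_T|\le1/16$, and \eqref{e.packet} gives
$$|u_k(z)-H_k(x)|\lesssim2^k|a(z)-\xi_T|\,\alpha(P_k(z)).$$
These errors have sum $O(\alpha^*(z))$. It remains to estimate $\sum_{k\in\mathcal L(z)}H_k(x)$.

\smallskip\noindent\underline{Step 3: the main term.}
For a dyadic interval $I$, let $P_I$ be the tile over $I$ with $d(P_I)=0$. Put
$$\cI=\{I:P_I\in T\},\qquad\Omega_k=\bigcup\{I\in\cI:|I|=2^k\}.$$
If $I\in\cI$ and $I\subset I'\subset I_T$, then $P_I\le P_{I'}$, and hence $I'\in\cI$.

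We claim that $x\in\Omega_k$ whenever $k\in\mathcal L(z)$. Let $I$ be the spatial interval of $P_k(z)$, so that $P_I\in\bP$. Let $P'=P_{k-1}(z)$, which belongs to $T$ and has $|d(P')|\le1$. Suppose $P_I$ lay in one of the removed tents, with top $(I_1,\xi_1)$. Then
$$|\xi_1-c(\omega_{P'})|\le|\xi_1-\xi_T|+\tfrac32|\omega_{P'}|\le129|\omega_{P_I}|+\tfrac32|\omega_{P'}|=66|\omega_{P'}|.$$
So $P'$ would lie in that tent as well, a contradiction. This proves the claim.

By \eqref{e.unique}, for fixed $x$ each $k$ belongs to at most three of the intervals $\mathcal L(x,j)$. So these intervals split into three families, each consisting of disjoint intervals.

Let $\widetilde\psi$ be smooth, supported in $[\frac13,\frac52]$ and equal to $1$ on $[\frac12,2]$. Set
$$\widetilde H_k=\widetilde\psi(2^k(D-\xi_T))F,\qquad G_k=\psi(2^k(D-\xi_T))\big(1_{\Omega_k}\widetilde H_k\big).$$
By \eqref{e.packet}, $|\widetilde H_k|\lesssim\alpha(P_I)/\chi_I$ for each $I\in\cI$ of length $2^k$. We write $H_k=G_k+(H_k-G_k)$ and treat the two parts in turn.

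Let $G$ be the sum of the $G_k$ over $k$ of one parity. Their spectra do not overlap, so sums over disjoint ranges of $k$ are partial Fourier integrals of $G$ over disjoint intervals. Their contribution to the norm in $L^s(Z)$ is therefore at most $C\|V_sG\|_s$. We now use \eqref{e.OSTTW}, the dual form of the Littlewood--Paley inequality, and the John--Nirenberg inequality for the Carleson sequence $(|I|\alpha(P_I)^2)_{I\in\cI}$:
\begin{align*}
\|V_sG\|_s\lesssim\|G\|_s&\lesssim\Big\|\Big(\sum_k1_{\Omega_k}|\widetilde H_k|^2\Big)^{1/2}\Big\|_s\\
&\lesssim\Big\|\Big(\sum_{I\in\cI}\alpha(P_I)^21_I\Big)^{1/2}\Big\|_s\lesssim\sigma|I_T|^{1/s}.
\end{align*}

Next, $H_k-G_k=\psi(2^k(D-\xi_T))(1_{\R\setminus\Omega_k}\widetilde H_k)$. The kernel decays rapidly, so for $x\in\Omega_k$,
$$|H_k(x)-G_k(x)|\lesssim\sigma\big(1+2^{-k}\dist(x,\partial\Omega_k)\big)^{-2}.$$
Let $\mathcal Q$ consist of $I_T$ and the maximal dyadic subintervals of $I_T$ that are not in $\cI$. Then $\sum_{Q\in\mathcal Q}1_Q\le2\cdot1_{I_T}$. Each point of $\partial\Omega_k$ is an endpoint of some $Q\in\mathcal Q$ with $|Q|\ge2^k$.

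Let $\mathcal M$ be the Hardy--Littlewood maximal operator. For such an endpoint $y_0$ and any $h\ge0$,
$$\int\big(1+2^{-k}|x-y_0|\big)^{-2}h(x)\,dx\lesssim\int_{\{y\in Q:\ 2^{k-1}\le|y-y_0|<2^k\}}\mathcal Mh.$$
Summing over $k$, $y_0$ and $Q$, we obtain
$$\int h\sum_k1_{\Omega_k}|H_k-G_k|\lesssim\sigma\int_{I_T}\mathcal Mh\lesssim\sigma|I_T|^{1/s}\|h\|_{s'}.$$
By duality, $\sum_k1_{\Omega_k}|H_k-G_k|$ has $L^s$ norm $O(\sigma|I_T|^{1/s})$. Three times this function dominates $\sum_j\sum_{k\in\mathcal L(x,j)}|H_k-G_k|$. This completes the proof of \eqref{e.treenorm}.
\end{proof}

\section{Proof of Proposition~\ref{p.model}}

We may assume $F\ne0$. Let $\sigma_*$ be the constant in Lemma~\ref{l.sizebound}, and for $n\in\Z$ put
$$\sigma_n=\min\big(\sigma_*,\,2^{-n/2}\|F\|_2\big).$$
We construct decreasing sets $\bP_n$, each the complement in $\bP$ of a union of tents, such that
$$\size(\bP_n)\le\sigma_n,\qquad\density(\bP_n)\le2^{-n}.$$
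For all sufficiently negative $n$ we take $\bP_n=\bP$.

To pass from $\bP_n$ to $\bP_{n+1}$, first remove the tents given by Lemma~\ref{l.density} with $\delta=2^{-n-1}$. If the size still exceeds $\sigma_{n+1}$, then $\sigma_{n+1}^2=2^{-n-1}\|F\|_2^2$, and we apply Lemma~\ref{l.size} with $\sigma=2\sigma_{n+1}\ge\sigma_n$. The tops used in this step satisfy $\sum_T|I_T|\lesssim2^n$.

Removing these tents one at a time partitions $\bP_n\setminus\bP_{n+1}$ into sets $T$ of the form treated in Lemma~\ref{l.tree}, with $\bQ\subset\bP_n$. A tile that belongs to every $\bP_n$ has $\alpha(P)=0$ and contributes nothing. Therefore
\begin{align*}
\int_Z|g\,\cC F|\,dz&\lesssim\sum_{n\in\Z}2^n\sigma_n2^{-n/s'}\\
&=\sum_{n\in\Z}2^{n/s}\min\big(\sigma_*,\,2^{-n/2}\|F\|_2\big)\lesssim\|F\|_2^{2/s}.
\end{align*}
The last series is geometric on both sides of $2^n\sim\|F\|_2^2$, because $2<s<\infty$. Taking the supremum over $g$ proves Proposition~\ref{p.model}. This completes the proofs of Proposition~\ref{p.synthesis} and of Theorems~\ref{t.main} and~\ref{t.weights}. \qed

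\section{Proof of Theorem~\ref{t.example}}

We construct a weight that is concentrated on sets with very small Fourier coefficients, and verify \eqref{e.class} by the interpolation argument of Tomas \cite{Tomas}.

Put $t=(p-1)/(q-1)>1$, and choose $\rho\in(\frac12,1)$ with $(2\rho)^t>2$. Let $n_j=2^{j^2+j_0}$ for a large absolute constant $j_0$. Set $\delta_0=1$, $\delta_j=\delta_{j-1}/n_j$ and $E_0=\mathbb T$.

Suppose that $E_{j-1}$ is a union of dyadic intervals of length $\delta_{j-1}$. Divide each of them into $n_j$ equal cells. Label the cells by the first $n_j$ Rudin--Shapiro signs, and change the first and last labels to $-1$. Let $E_j$ be the union of the cells labeled $+1$. Then
\begin{equation}\label{e.margin}
\dist(E_j,\mathbb T\setminus E_{j-1})\ge\delta_j.
\end{equation}

The Rudin--Shapiro signs $\epsilon_n$ satisfy $|\sum_{n\le m}\epsilon_ne(n\vartheta)|\le C\sqrt m$ for all $m$ and $\vartheta$; see \cite{Rudin}. It follows that $|E_j|=\frac12|E_{j-1}|(1+O(n_j^{-1/2}))$, so $|E_j|\sim2^{-j}$. It also follows that the functions $h_j=2^j1_{E_j}$ satisfy
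\begin{equation}\label{e.flat}
\sup_\xi\Big|\frac1{|I|}\int_I(h_j-h_{j-1})(y)\,e(\xi y)\,dy\Big|\lesssim2^jn_j^{-1/2}\qquad\text{if }|I|\ge\delta_{j-1}.
\end{equation}

Define
$$v=\sum_{j\ge0}\rho^jh_j,\qquad w=v^{1-p}.$$
Then $v\ge1$ and $v$ is integrable, so $w$ is a weight. Since $\int v^t\ge(2\rho)^{jt}|E_j|\to\infty$, the function $w^{-1/(q-1)}=v^t$ is not integrable. Hence $w\notin A_q$.

Fix $r>2$, an interval $I$ with $|I|\le1$, and a finite sum $u(y)=\sum_na_ne(ny/|I|)$ with $\|a\|_{\ell^{r'}}\le1$. Let $v_I$ be the essential infimum of $v$ on $I$. Constants may now depend on $\rho$. We claim that
\begin{equation}\label{e.extension}
\frac1{|I|}\int_I|u|^2v\lesssim v_I.
\end{equation}
Let $l\ge0$ be the least integer with $\delta_l\le|I|$, and write
$$v=\sum_{j\ge0}\rho^jh_{\min(j,l)}+\frac1{1-\rho}\sum_{j>l}\rho^j(h_j-h_{j-1}).$$

Let $i\le l$ be the largest index such that $I$ meets $E_i$. On $I$ the first sum is $O((2\rho)^i)$. If $i\ge2$, then $|I|<\delta_{i-1}$, so \eqref{e.margin} gives $I\subset E_{i-2}$. In all cases the first sum is therefore $O(v_I)$ on $I$. Since $|I|^{-1}\int_I|u|^2=\|a\|_{\ell^2}^2\le1$, it satisfies \eqref{e.extension}.

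For $j>l$, consider the matrix of multiplication by $h_j-h_{j-1}$ in the Fourier basis of $I$. Its norm on $\ell^2$ is at most $2^j$. By \eqref{e.flat}, its norm from $\ell^1$ to $\ell^\infty$ is $O(2^jn_j^{-1/2})$. The Riesz--Thorin theorem gives
$$\Big|\frac1{|I|}\int_I|u|^2(h_j-h_{j-1})\Big|\lesssim2^jn_j^{-(1/2-1/r)}.$$
This is summable in $j$, and $v_I\ge1$. So \eqref{e.extension} holds.

Apply \eqref{e.extension} to $u$ and to the constant function $1$. As $p'\le2$, H\"older's inequality gives $|I|^{-1}\int_I|u|^{p'}v\lesssim v_I$. Since $v=w^{1-p'}$ and $v_I^{p-1}\le|I|/w(I)$, we conclude that
$$\Big|\frac1{|I|}\int_If\bar u\Big|\lesssim\Big(\frac1{|I|}\int_I|f|^pw\Big)^{1/p}v_I^{1/p'}\le\Big(\frac1{w(I)}\int_I|f|^pw\Big)^{1/p}.$$
Taking the supremum over $a$ yields \eqref{e.class}. Thus $w\in\cF_{p,r}\subset A_p$ for every $r>2$, and $R(p,w)=2$. Theorem~\ref{t.weights}(ii) completes the proof. \qed

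\end{document}
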